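\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}
\DontPrintSemicolon
\SetKwProg{Procedure}{Procedure}{}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\para}[1]{\smallskip\noindent\emph{#1}}
\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\Post}{\mathit{Post}}
\newcommand{\Pick}{\mathit{Pick}}
\newcommand{\Fwd}{\mathit{Fwd}}
\newcommand{\Bwd}{\mathit{Bwd}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\dist}{dist}

\title{A Simple Near-Linear Symbolic Algorithm\\ for Maximal End-Component Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Svozil's thesis, in joint work with Chatterjee, Dvo\v{r}\'ak and Henzinger, breaks the quadratic bound for the symbolic computation of the \emph{maximal end-components (MECs)} of a Markov decision process. For $n$ vertices and $0<\epsilon\le 1/2$, its algorithm needs $O(n^{2-\epsilon}\log n)$ symbolic operations and $O(n^{\epsilon}\log n)$ symbolic space. We give a short, self-contained proof of a stronger statement: a deterministic algorithm needs only $O(n\log n)$ symbolic operations and $O(\log n)$ symbolic space. The one ingredient is a procedure that finds a bottom strongly connected component $C$ of any induced subgraph with $O(|C|\log n)$ symbolic operations.
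\end{abstract}

\section{Introduction}

The MEC decomposition is the counterpart, for Markov decision processes (MDPs), of the decomposition of a graph into strongly connected components (SCCs). It is the usual first step in verifying an MDP against an $\omega$-regular specification~\cite{CY95,deAlfaro}. We recall the model and the known bounds, and then describe our proof.

\para{Symbolic model and algorithms.}
State spaces in verification are often too large to list, and tools handle them through compact descriptions of sets, such as binary decision diagrams. A \emph{symbolic algorithm} therefore works with whole sets of vertices. It may combine sets and ask for their predecessors or successors. One counts these operations and the number of sets kept in memory.

\para{Previous results.}
Let $n$ and $m$ be the numbers of vertices and edges. The SCCs of a fixed graph can be found with $O(n)$ symbolic operations~\cite{GPP03,Chain}, and there is a dedicated linear algorithm for its bottom SCCs~\cite{Pendant}. The classical MEC algorithm recomputes SCCs up to $n$ times. Lock-step search~\cite{CHLOT18} is faster on sparse MDPs, and the algorithm of Bansal and Singh~\cite{BS25} is faster in experiments. Both are quadratic in $n$ in the worst case (Table~\ref{tab:results}).

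Among the results of Svozil's thesis~\cite{Thesis}, we are concerned with the one that breaks this barrier. It is the main theorem of Chapter~8 (end of Section~8.3), and it also appeared in~\cite{CDHS21}:
\begin{quote}
\emph{For every $0<\epsilon\le 1/2$, a deterministic symbolic algorithm finds the MEC decomposition using $O(n^{2-\epsilon}\log n)$ operations and $O(n^{\epsilon}\log n)$ space.}
\end{quote}
We know of no other proof of a sub-quadratic bound. That proof recurses on directed separators, collapses end-components by rewriting the edge relation, and reinserts the separator vertices one at a time. It also needs a diameter-sensitive SCC algorithm and a reorganized recursion that saves space.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
reference & symbolic operations & symbolic space\\
\midrule
classical algorithm; \cite{BS25} & $O(n^2)$ & $O(\log n)$\\
\cite{CHLOT18} & $O(n\sqrt m)$ & $O(\sqrt m)$\\
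\cite{CDHS21,Thesis}, $0<\epsilon\le 1/2$ & $O(n^{2-\epsilon}\log n)$ & $O(n^\epsilon\log n)$\\
Theorem~\ref{thm:main} & $O(n\log n)$ & $O(\log n)$\\
\bottomrule
\end{tabular}
\caption{Symbolic algorithms for the MEC decomposition.}\label{tab:results}
\end{table}

\para{Our contributions.}
We prove that $O(n\log n)$ operations and $O(\log n)$ sets suffice (Theorem~\ref{thm:main}). This gives the statement above for all $\epsilon$ at once. The algorithm uses no separators, collapsing, recursion or SCC decomposition, and it never changes the edge relation. The proof relies on no cited result.

\para{Technical contribution.}
It is known that the MECs can be obtained by repeatedly deleting a bottom SCC together with its random attractor~\cite{CH14} (see also~\cite[Section~4.4.1]{Thesis}). Lock-step search~\cite{CH11,CHLOT18} charges the search for a bottom SCC $C$ to the vertices of $C$, but it pays $O(|C|)$ for \emph{each} candidate start vertex. We search from all candidates together, as a single set. To prevent the searches from interfering, we first thin out the candidates until they are far apart.

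The thinning is the bit-by-bit \emph{ruling set} construction from distributed computing, due to Goldberg, Plotkin and Shannon~\cite{GPS88} and Awerbuch, Goldberg, Luby and Plotkin~\cite{AGLP89}, applied to a directed graph. Our contribution is to observe that it leaves a candidate in every bottom SCC, and that three further searches then recognize the small bottom SCCs (Lemma~\ref{lem:test}).

\section{Preliminaries}

\para{MDPs and MECs.}
An MDP $P$ has a directed graph $G=(V,E)$ whose vertices are partitioned into player-1 vertices $V_1$ and random vertices $V_R$. The transition probabilities play no role here. We assume $n=|V|\ge2$, and logarithms are binary.

An \emph{end-component} is a non-empty set $X\subseteq V$ such that the induced subgraph $G[X]$ is strongly connected and contains all successors of the vertices in $X\cap V_R$. A \emph{MEC} is an inclusion-maximal end-component. The \emph{MEC decomposition} consists of the MECs and the set of vertices that lie in none of them. As in~\cite{Thesis}, a single vertex counts as strongly connected. If only non-trivial MECs are wanted, one discards those of size one.

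\para{Bottom SCCs.}
Let $W\subseteq V$. A set $C\subseteq W$ is \emph{closed in $G[W]$} if no edge leads from $C$ to $W\setminus C$. A \emph{bottom SCC} of $G[W]$ is a non-empty closed set $C$ for which $G[C]$ is strongly connected. If $W\neq\emptyset$, then $G[W]$ has a bottom SCC, since the SCCs form an acyclic graph.

\para{Symbolic model of computation.}
We use the model of~\cite{Thesis} and need only its operations on sets of vertices. The following have unit cost:
\begin{enumerate}
\item union, intersection, difference and the equality test;
\item $\Pre(X)$ and $\Post(X)$, the sets of vertices with an edge into $X$ and from $X$, respectively;
\item $\Pick(X)$, which yields an arbitrary vertex of a non-empty set $X$, usable as a singleton set.
\end{enumerate}
The \emph{symbolic space} is the largest number of sets stored at one time. As in~\cite{Thesis}, each MEC is output when it is found and is not stored afterwards.

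\section{Algorithmic Tools}

\subsection{Bounded Searches and Bit Sets}

In this section $W$ is a non-empty set of vertices, and $\dist(u,v)$ is the length of a shortest path from $u$ to $v$ in $G[W]$, or $\infty$ if there is none. For $X\subseteq W$ and $r\ge0$ let
\begin{align*}
\Fwd_r(X)&=\{v\in W\mid \dist(x,v)\le r\text{ for some }x\in X\},\\
\Bwd_r(X)&=\{v\in W\mid \dist(v,x)\le r\text{ for some }x\in X\}.
\end{align*}
We obtain $\Fwd_r(X)$ by applying $X\gets X\cup(\Post(X)\cap W)$ exactly $r$ times, and $\Bwd_r(X)$ in the same way with $\Pre$. This takes $O(r+1)$ operations and $O(1)$ sets, whatever the size of $X$.

\begin{lemma}\label{lem:bits}
With $O(n\log n)$ symbolic operations and $O(\log n)$ symbolic space we can compute a family $\B$ of at most $2\lceil\log n\rceil$ sets with the following property. For every ordered pair $(a,b)$ of distinct vertices, some $B\in\B$ has $a\notin B$ and $b\in B$.
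\end{lemma}
\begin{proof}
Pick and remove the vertices of a copy of $V$ one at a time, numbering them $0,\dots,n-1$. For $0\le j<\lceil\log n\rceil$, add the current vertex to a set $B_j$ if bit $j$ of its number is one. Let $\B$ consist of the sets $B_j$ and their complements. Distinct numbers differ in some bit, which gives the property.
\end{proof}

The family $\B$ is computed once and serves for every $W$.

\subsection{Finding a Bottom SCC}

\para{Algorithm Description.}
Algorithm~\ref{alg:bottom} guesses the size $k$ of a smallest bottom SCC by doubling. For each guess it thins $W$ to a set $A$ of \emph{pivots} that are far apart. It then computes the set $Z$ of vertices that are close to $A$ in both directions. It accepts a pivot whose forward search of depth $k$ stays inside $Z$.

\begin{algorithm}[ht]
\caption{Finding a bottom SCC of $G[W]$}\label{alg:bottom}
\Procedure{\textsc{BottomSCC}$(W)$}{
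  \For{$k=1,2,4,8,\dots$}{
    $A\gets W$\;
    \lFor{$B\in\B$}{$A\gets (A\cap B)\cup\bigl(A\setminus \Bwd_{2k}(A\cap B)\bigr)$}\label{line:thin}
    $Z\gets \Fwd_{k-1}(A)\cap \Bwd_{k-1}(A)$\;
    $A'\gets A\setminus \Bwd_k(W\setminus Z)$\;\label{line:test}
    \lIf{$A'\neq\emptyset$}{\Return $\Fwd_k(\{\Pick(A')\})$}
  }
}
\end{algorithm}

The next two lemmas concern one iteration of the outer loop, with a fixed $k$.

\begin{lemma}\label{lem:pivots}
After Line~\ref{line:thin}, (a)~every bottom SCC of $G[W]$ contains a vertex of $A$, and (b)~$\dist(a,b)>2k$ for all distinct $a,b\in A$.
\end{lemma}
\begin{proof}
(a) Let $C$ be a bottom SCC. Initially $C$ meets $A=W$. If the step for $B$ removes a vertex $a\in C$ from $A$, then $a$ has a path in $G[W]$ to some $b\in A\cap B$. This step keeps $b$, and $b\in C$ because $C$ is closed. So $C$ still meets $A$.

(b) Choose $B\in\B$ with $a\notin B$ and $b\in B$. Since $A$ only shrinks, both vertices were in $A$ when $B$ was processed. If $\dist(a,b)\le2k$, that step would have removed $a$.
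\end{proof}

\begin{lemma}\label{lem:test}
After Line~\ref{line:test}, (a)~$\Fwd_k(\{a\})$ is a bottom SCC of $G[W]$ for every $a\in A'$, and (b)~$A'\ne\emptyset$ if $G[W]$ has a bottom SCC with at most $k$ vertices.
\end{lemma}
\begin{proof}
By Line~\ref{line:test}, a pivot $a\in A$ belongs to $A'$ if and only if $\Fwd_k(\{a\})\subseteq Z$.

(a) Let $F=\Fwd_k(\{a\})$ and $v\in F$. As $v\in Z$, there are $b,c\in A$ with $\dist(v,b)\le k-1$ and $\dist(c,v)\le k-1$. The walk from $a$ through $v$ to $b$ shows $\dist(a,b)\le 2k$, so $b=a$ by Lemma~\ref{lem:pivots}(b). Now the walk from $c$ through $v$ to $b=a$ shows $\dist(c,a)\le2k$, so $c=a$ as well. Hence
\[
\dist(a,v)\le k-1\quad\text{and}\quad\dist(v,a)\le k-1\qquad\text{for all }v\in F.
\]
By the first inequality, every successor of $v$ in $W$ lies in $F$, so $F$ is closed. The paths from $a$ to $v$ and from $v$ to $a$ therefore stay inside $F$, and $G[F]$ is strongly connected.

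(b) Let $C$ be a bottom SCC with $|C|\le k$, and take $a\in A\cap C$ by Lemma~\ref{lem:pivots}(a). All distances within $C$ are at most $k-1$, so $C\subseteq Z$. Since $C$ is closed, $\Fwd_k(\{a\})\subseteq C\subseteq Z$. Thus $a\in A'$.
\end{proof}

\begin{proposition}\label{prop:bottom}
Given $\B$ and a non-empty set $W\subseteq V$, Algorithm~\ref{alg:bottom} returns a bottom SCC $C$ of $G[W]$. It uses $O(|C|\log n)$ symbolic operations and $O(1)$ sets besides $\B$.
\end{proposition}
\begin{proof}
Let $s$ be the smallest size of a bottom SCC of $G[W]$. By Lemma~\ref{lem:test}, the algorithm stops no later than the first iteration with $k\ge s$, and it returns a bottom SCC $C$. So the last value of $k$ is less than $2s\le2|C|$. An iteration performs $|\B|+O(1)$ searches of depth at most $2k$ and costs $O(k\log n)$ operations. Summing over the powers of two below $2|C|$ gives the bound. Only $A$, $Z$, $A'$ and the sets of the current search are stored.
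\end{proof}

\section{Symbolic MEC Decomposition}

\subsection{Algorithm Description}

Algorithm~\ref{alg:mec} keeps a set $W$ of undecided vertices. It discards the random vertices that have an edge leaving $W$. When there are none, it outputs and deletes a bottom SCC of $G[W]$.

\begin{algorithm}[ht]
\caption{The MEC decomposition}\label{alg:mec}
\Procedure{\textsc{MEC}$(P)$}{
  compute $\B$ as in Lemma~\ref{lem:bits};\quad $W\gets V$;\quad $N\gets\emptyset$\;
  \While{$W\ne\emptyset$}{
    $R\gets W\cap V_R\cap\Pre(V\setminus W)$\;
    \lIf{$R\ne\emptyset$}{$N\gets N\cup R$;\quad $W\gets W\setminus R$}
    \lElse{$C\gets\textsc{BottomSCC}(W)$;\quad \textbf{output} $C$;\quad $W\gets W\setminus C$}
  }
  \Return $N$\;
}
\end{algorithm}

\subsection{Correctness}

\begin{proposition}\label{prop:correct}
Algorithm~\ref{alg:mec} outputs exactly the MECs of $P$, each once, and returns the set of vertices that lie in no MEC.
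\end{proposition}
\begin{proof}
Call a MEC \emph{pending} if it has not been output. We show that the while-loop maintains the following invariant, which is clear initially: \emph{every set output so far is a MEC, and every pending MEC is contained in $W$.}

Suppose that $R\neq\emptyset$. Each vertex of $R$ is random and has a successor outside $W$, so it belongs to no end-component contained in $W$. Deleting $R$ thus preserves the invariant.

Suppose that $R=\emptyset$. The successors of a random vertex of $C$ then all lie in $W$, and hence in $C$, because $C$ is closed in $G[W]$. So $C$ is an end-component. Consider any pending MEC $M$ that meets $C$. It is strongly connected and contained in $W$, so $M\subseteq C$ by closedness, and $M=C$ by the maximality of $M$. Such an $M$ exists: some MEC contains the end-component $C$, and this MEC is pending because earlier outputs are disjoint from $W$. Thus $C$ is a MEC and all other pending MECs avoid it, which preserves the invariant.

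Every iteration shrinks $W$. When $W$ is empty, no MEC is pending. The sets that were output partition $V\setminus N$, and the claim follows.
\end{proof}

\subsection{Symbolic Operations and Symbolic Space}

\begin{proposition}\label{prop:cost}
Algorithm~\ref{alg:mec} uses $O(n\log n)$ symbolic operations and $O(\log n)$ symbolic space.
\end{proposition}
\begin{proof}
Computing $\B$ is within both bounds by Lemma~\ref{lem:bits}. By Proposition~\ref{prop:bottom}, an iteration that deletes $t\ge1$ vertices from $W$ costs $O(t\log n)$ operations, and every vertex is deleted once. The algorithm stores $\B$ and $O(1)$ further sets.
\end{proof}

Propositions~\ref{prop:correct} and~\ref{prop:cost} together prove the theorem.

\begin{theorem}\label{thm:main}
A deterministic symbolic algorithm computes the MEC decomposition of an MDP with $n$ vertices using $O(n\log n)$ symbolic operations and $O(\log n)$ symbolic space. In particular, for every $0<\epsilon\le1/2$, it uses $O(n^{2-\epsilon}\log n)$ symbolic operations and $O(n^\epsilon\log n)$ symbolic space.
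\end{theorem}

\section{Conclusion}

The MEC decomposition needs no trade-off between symbolic operations and symbolic space. An MDP made of $n/2$ disjoint cycles of length two has $n/2$ MECs, and producing each of them as a set takes an operation. So our bound on the number of operations is within a factor $O(\log n)$ of the optimum. We leave open whether this factor can be removed. We have also not measured how the algorithm performs on decision diagrams, where the cost of an operation depends on the sets involved.

\end{document}
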